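\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\slice}[1]{\mathrm{sl}_q(#1)}
\newcommand{\hdim}{\dim_{\mathrm{H}}}
\newcommand{\eps}{\varepsilon}

\title{On the three-point slices of Okamoto's functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baker and Bender proved that the graph $K_q$ of Okamoto's function meets some horizontal line in exactly three points whenever $q_9<q<2$, where $q_9\approx1.99803$.
We give a short proof of this theorem by nested intervals, which uses neither Newhouse thickness nor the theory of base $q$ expansions.
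It applies on the larger range $1.98\le q<2$.
For $1.99\le q<2$ it also shows that the heights of such lines form a set of Hausdorff dimension greater than $1/2$.
\end{abstract}

\section{Introduction}

Marstrand's slicing theorem \cite{Marstrand} says, roughly, that a planar set of dimension $s>1$ is cut by a typical line through a typical one of its points in a set of dimension $s-1$.
Individual lines can behave very differently, and for a given fractal one may ask how small a nonempty slice can be.
This paper concerns that question for the functions introduced by Okamoto \cite{Okamoto}.

For $q\in(1,2)$ put $\eps=2-q$, and define
\[
v_i(x)=\frac{x+i}{3}\quad(i=0,1,2),\qquad
u_0(y)=\frac yq,\quad u_1(y)=\frac{1-\eps y}{q},\quad u_2(y)=1-\frac{1-y}{q}.
\]
Let $K_q$ be the attractor of the three contractions $S_i(x,y)=(v_i(x),u_i(y))$ of $[0,1]^2$.
It is the graph of a continuous function $F\colon[0,1]\to[0,1]$, which is \textit{Okamoto's function} with parameter $1/q$ in the notation of \cite{Okamoto}.
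The \textit{horizontal slice} at height $y$ is
\[
\slice{y}=\{x\in[0,1]:(x,y)\in K_q\}=F^{-1}(\{y\}).
\]

Allaart \cite{Allaart} related the infinite derivatives of $F$ to expansions in base $q$.
B\'ar\'any and Prokaj \cite{BaranyProkaj} showed that, for $q$ outside a set of Hausdorff dimension zero, almost every horizontal slice has dimension $\log_3(4/q-1)>0$.
Finite slices were studied by Baker and Bender \cite{BakerBender}.
Write $q_9\approx1.99803$ for the root in $(1,2)$ of $q^9=q^8+\cdots+q+1$.

\begin{customthm}{A}[{Baker and Bender \cite[Theorem 1]{BakerBender}}]
\label{thm:BB}
For every $q\in(q_9,2)$, some horizontal slice of $K_q$ consists of exactly three points.
\end{customthm}

Their proof looks for a point common to three affine copies of the set of numbers with a unique base $q$ expansion.
Newhouse's gap lemma \cite{Newhouse} deals with only two sets, so they first build a Cantor set inside two of the copies, using an expansion of $1$ with digits $-1,0,1$.
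They then classify its gaps, estimate its thickness and check an interleaving condition.
The argument also draws on results of Glendinning and Sidorov \cite{GlendinningSidorov} and Sidorov \cite{Sidorov}.
In later work on numbers with finitely many expansions \cite{BakerBender2}, the same authors intersect several such copies by means of a theorem of Falconer and Yavicoli \cite{FalconerYavicoli}, which requires a much larger thickness.

We keep the initial reduction of \cite{BakerBender}, proving the part we need in a few lines.
The rest is replaced by the observation that deleting three short intervals from an interval leaves a long piece.
This gives the following result, which contains Theorem \ref{thm:BB}.

\begin{customthm}{1}
\label{thm:main}
For every $q\in[1.98,2)$, some horizontal slice of $K_q$ consists of exactly three points.
\end{customthm}

Keeping several pieces at each step gives a little more.
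In \cite[Theorem 3]{BakerBender} the set below is shown to have positive dimension when $q$ is a $k$-Bonacci number with $k\ge3$.

\begin{customthm}{2}
\label{thm:dim}
For every $q\in[1.99,2)$, the set of $y\in[0,1]$ for which $\slice{y}$ consists of exactly three points has Hausdorff dimension at least $\frac{\log 3}{3\log q}>\frac12$.
\end{customthm}

Avoiding several families of obstacles by nested intervals is a classical idea.
It underlies Schmidt's game \cite{Schmidt}, and our deletion step is modelled on McMullen's absolute game \cite{McMullen}.
See F\"arm \cite{Farm} for simultaneously non-dense orbits of expanding maps, and Broderick, Fishman and Simmons \cite{BFS} for quantitative versions of these games.
No result from these papers is used.
What is particular to our proof is a rescaling which brings the three relevant orbits to the same scale, and the fact that three steps of the dynamics then involve only seven explicit obstacles.

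Section \ref{sec:background} contains the reduction.
Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:dim} in Section \ref{sec:dim}.
The other theorems of \cite{BakerBender} are not treated here.

\section{Background and preliminaries}
\label{sec:background}

From now on $q\in[1.98,2)$ is fixed, and $|J|$ denotes the length of an interval $J$.

\subsection{Background theory}

Since $S_i(K_q)\subset K_q$, we have $F\circ v_i=u_i\circ F$ for each $i$.
The fixed points of $S_0$ and $S_2$ give $F(0)=0$ and $F(1)=1$.
The functional equation shows that
\begin{equation}
\label{eq:recursion}
\slice{y}\cap\left[\tfrac i3,\tfrac{i+1}3\right]=v_i\bigl(\slice{u_i^{-1}(y)}\bigr)\qquad(i=0,1,2),
\end{equation}
where slices at heights outside $[0,1]$ are empty.

The images of $[0,1]$ under $u_0$, $u_1$ and $u_2$ are respectively
\[
\left[0,\tfrac1q\right],\qquad H:=\left[1-\tfrac1q,\tfrac1q\right],\qquad\left[1-\tfrac1q,1\right].
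\]
So if $y\in[0,1]\setminus H$, then exactly one of the points $u_i^{-1}(y)$ lies in $[0,1]$.
We call it $T(y)$:
\[
T(y)=\begin{cases}u_0^{-1}(y)=qy&\text{if }0\le y<1-\frac1q,\\[2pt]
u_2^{-1}(y)=1-q(1-y)&\text{if }\frac1q<y\le1.\end{cases}
\]
The map $T$ is left undefined on $H$.
Let $V$ be the set of $y\in[0,1]$ for which $T^n(y)$ is defined for all $n$, that is, whose orbit never enters $H$.
Since $H=1-H$ and $T(1-y)=1-T(y)$, we have $V=1-V$.

\subsection{Reduction lemma}

The next lemma is a rescaled form of the criterion used in \cite[Section 3]{BakerBender}.

\begin{lemma}
\label{lem:reduction}
If $t\in(0,1)$ and $t,\ \eps t,\ \eps(1-t)\in V$, then $\slice{u_1(t)}$ consists of exactly three points.
\end{lemma}

\begin{proof}
First let $z\in V$.
Applying \eqref{eq:recursion} $n$ times shows that $\slice{z}$ is a copy of $\slice{T^n(z)}$ scaled by $3^{-n}$, so it has diameter zero.
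It is nonempty by the intermediate value theorem, so it is a single point.

Now let $y=u_1(t)$.
The points
\[
u_0^{-1}(y)=1-\eps t,\qquad u_1^{-1}(y)=t,\qquad u_2^{-1}(y)=\eps(1-t)
\]
all belong to $V$.
By \eqref{eq:recursion}, each closed third of $[0,1]$ contains exactly one point of $\slice{y}$.
These three points are distinct, because $F(1/3)=u_1(0)$ and $F(2/3)=u_1(1)$ both differ from $y$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We need a point $t$ as in Lemma \ref{lem:reduction}, and we find it in three steps.
\begin{enumerate}
\item The points which meet $H$ during three steps of the dynamics lie in seven short, well separated intervals.
\item We can therefore keep the orbits of $t$, $\lambda t$ and $\lambda(1-t)$ out of $H$, three steps at a time, for any given $\lambda\in[1/2,1]$.
\item For a suitable $\lambda$, an iterate of $T$ takes $\eps t$ and $\eps(1-t)$ to $\lambda t$ and $\lambda(1-t)$.
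\end{enumerate}

\subsection{Seven intervals}

Let $B$ be the union of the seven closed intervals $H$, $u_i(H)$ and $u_iu_j(H)$, where $i,j\in\{0,2\}$.

\begin{lemma}
\label{lem:seven}
\begin{enumerate}
\item Each of the seven intervals has length at most $1/99$, and any two of them are more than $1/9$ apart.
\item On any interval $J\subset[0,1]\setminus B$, the map $T^3$ is defined and affine, with slope $q^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The longest of the seven intervals is $H$, and $|H|=2/q-1\le1/99$.
After multiplication by $q^3$, the intervals $u_0u_0(H)$, $u_0(H)$, $u_0u_2(H)$ and $H$ become
\[
[q-1,\ 1],\qquad[q^2-q,\ q],\qquad[q^2-1,\ q^2-q+1],\qquad[q^3-q^2,\ q^2].
\]
The successive gaps in this list are $q^2-q-1$, $q^2-q-1$ and $q(q-1)^2-1$.
These increase with $q$, and they exceed $0.9$ at $q=1.98$.
Hence the gaps before multiplication exceed $0.9/8>1/9$.
The other three intervals are the images of the first three under $y\mapsto1-y$, which preserves $H$.
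This proves the first part.

For the second part, $J$ lies on one side of $H$, so $T=u_i^{-1}$ on $J$ for a single $i\in\{0,2\}$.
As $J$ misses $u_i(H)$, the interval $T(J)$ misses $H$, so $T=u_j^{-1}$ on $T(J)$ for a single $j\in\{0,2\}$.
As $J$ misses $u_iu_j(H)$, the interval $T^2(J)$ also lies on one side of $H$.
Each of the three steps is thus affine with slope $q$.
\end{proof}

\subsection{Nested intervals}

\begin{proposition}
\label{prop:nested}
For every $\lambda\in[1/2,1]$ there is $t\in[4/9,5/9]$ such that $t,\ \lambda t,\ \lambda(1-t)\in V$.
\end{proposition}

\begin{proof}
Put $\phi_1(t)=t$, $\phi_2(t)=\lambda t$ and $\phi_3(t)=\lambda(1-t)$.
We construct closed intervals $[4/9,5/9]=I_0\supset I_1\supset\cdots$ with $|I_n|=q^{-3n}/9$ such that
\begin{equation}
\label{eq:induction}
T^{3n}\circ\phi_k\text{ is defined and affine on }I_n,\text{ with slope }q^{3n}\phi_k',\text{ for }k=1,2,3.
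\end{equation}
The point $t$ common to all the $I_n$ then has $\phi_k(t)\in V$ for each $k$, as required.

Condition \eqref{eq:induction} is trivial for $n=0$.
Suppose that it holds for $I_n$.
Each image $T^{3n}(\phi_k(I_n))$ is an interval of length at most $1/9$, so by Lemma \ref{lem:seven} it meets at most one of the seven intervals of $B$.
Therefore
\[
D_k=\{t\in I_n:T^{3n}(\phi_k(t))\in B\}
\]
is a possibly empty interval, and
\begin{equation}
\label{eq:deleted}
|D_1|+|D_2|+|D_3|\le q^{-3n}|H|\left(1+\frac1\lambda+\frac1\lambda\right)\le45\,|H|\,|I_n|\le\frac5{11}|I_n|.
\end{equation}
Deleting $D_1$, $D_2$ and $D_3$ from $I_n$ leaves at most four intervals, of total length at least $\frac6{11}|I_n|$.
One of them has length at least $\frac3{22}|I_n|$.
Since $q^3>7.7>\frac{22}3$, it contains a closed interval $I_{n+1}$ of length $q^{-3}|I_n|$ (Figure \ref{fig:step}).
The three intervals $T^{3n}(\phi_k(I_{n+1}))$ miss $B$, so the second part of Lemma \ref{lem:seven} gives \eqref{eq:induction} for $n+1$.
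\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}
\draw[thick] (0,0) -- (11,0);
\draw[thick] (0,-0.12) -- (0,0.12);
\draw[thick] (11,-0.12) -- (11,0.12);
\node[left] at (0,0) {$I_n$};
\draw[line width=5pt,gray] (1.2,0) -- (3.2,0);
\draw[line width=5pt,gray] (4.6,0) -- (5.6,0);
\draw[line width=5pt,gray] (7.7,0) -- (9.7,0);
\node[above] at (2.2,0.1) {$D_2$};
\node[above] at (5.1,0.1) {$D_1$};
\node[above] at (8.7,0.1) {$D_3$};
\draw[very thick] (5.95,-0.35) -- (7.36,-0.35);
\node[below] at (6.65,-0.35) {$I_{n+1}$};
\end{tikzpicture}
\caption{The inductive step in Proposition \ref{prop:nested}.}
\label{fig:step}
\end{figure}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m\ge0$ be the largest integer with $q^m\eps\le1$, and put $\lambda=q^m\eps\in(1/2,1]$.
Take $t$ from Proposition \ref{prop:nested}, and let $r$ be either $t$ or $1-t$.
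For $0\le j<m$ we have
\[
q^j\eps r\le\frac{5}{9q}<1-\frac1q .
\]
So the first $m$ steps of the orbit of $\eps r$ are multiplications by $q$, and $T^m(\eps r)=\lambda r\in V$.
Hence $\eps r\in V$.
Thus $t$, $\eps t$ and $\eps(1-t)$ all lie in $V$, and $\slice{u_1(t)}$ has exactly three points by Lemma \ref{lem:reduction}.
\end{proof}

\section{Proof of Theorem \ref{thm:dim}}
\label{sec:dim}

We use the mass distribution principle \cite[Chapter 4]{Falconer}: if a Borel probability measure $\mu$ on a compact set $C$ satisfies $\mu(U)\le c\,(\operatorname{diam}U)^s$ for all sufficiently short intervals $U$, then $\hdim C\ge s$.

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $q\ge1.99$, so that $|H|\le1/199$ and $q^3>7.88$.
Take $\lambda$ as in the proof of Theorem \ref{thm:main}, and write $\ell_n=q^{-3n}/9$.
By \eqref{eq:deleted}, the at most four intervals left in $I_n$ now have total length at least $\frac{154}{199}q^3\ell_{n+1}>6\ell_{n+1}$.
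An interval of length $L\ell_{n+1}$ contains at least $L-1$ disjoint closed intervals of length $\ell_{n+1}$.
So there are more than $6-4$, and hence at least three, pairwise disjoint choices for $I_{n+1}$.

Keeping three choices at every step produces a Cantor set $C$ whose $n$th stage consists of $3^n$ disjoint closed intervals of length $\ell_n$.
By the proof of Theorem \ref{thm:main}, $\slice{y}$ has exactly three points for every $y\in u_1(C)$.
Let $\mu$ give mass $3^{-n}$ to each interval of the $n$th stage, and put $s=\frac{\log3}{3\log q}$.
An interval $U$ with $\ell_{n+1}\le|U|<\ell_n$ meets at most two intervals of the $n$th stage, so
\[
\mu(U)\le2\cdot3^{-n}=6\,(9\ell_{n+1})^s\le6\cdot9^s\,|U|^s.
\]
Hence $\hdim u_1(C)=\hdim C\ge s>\frac{\log3}{\log8}>\frac12$.
\end{proof}

\end{document}
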